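\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{exam}{Example}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\U}{\mathscr U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\dz}[1]{|#1|_{\mathbb Z}}

\title[Minimal interval exchanges with rich restrictions]{Abundance of minimal interval exchange transformations with rich restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minimality is expected to be rare among interval exchange transformations whose parameters obey linear restrictions forcing the Sah--Arnoux--Fathi invariant to vanish. I.\,Dynnikov and A.\,Skripchenko conjectured that, for the transformations arising from systems of partial isometries, it is impossible unless one more linear relation holds. We disprove this conjecture in every genus $g\geqslant3$. More generally, for any rational isotropic subspace of dimension at least three in the first cohomology of a surface, we show that minimal foliations with simple saddles and with cohomology class in this subspace form a set of Hausdorff codimension at most $1/2$. We do not decide whether this set has measure zero.
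\end{abstract}

\maketitle

\section{Introduction}
An interval exchange transformation is a bijection of an interval that acts by a translation on each of finitely many subintervals. M.\,Keane~\cite{k75} showed that it is minimal if its permutation is irreducible and the lengths of the subintervals are rationally independent. H.\,Masur~\cite{m82} and W.\,Veech~\cite{v82} showed that almost all such transformations are uniquely ergodic.

These theorems do not cover families in which the lengths satisfy integral linear equations. I.\,Dynnikov and A.\,Skripchenko~\cite{ds} call a system of such restrictions \emph{rich} if the intersection form of the suspension surface vanishes on its space of solutions. Equivalently, the Sah--Arnoux--Fathi (SAF) invariant vanishes throughout the family. Rich restrictions occur in Novikov's problem on plane sections of periodic surfaces, and in the study of flips, interval translation mappings, and systems of partial isometries. Conjectures~2 and~3 of~\cite{ds} say that, under rich restrictions, minimality is unstable and has probability zero. For a recent instability theorem for interval translation mappings see~\cite{dss}.

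In the best understood families whose singularities can move relative to one another, much more is true.

\begin{exam}
The Arnoux--Yoccoz transformation belongs to a rich two-parameter family of genus three. The minimal members of this family correspond to the irrational points of the Rauzy gasket~\cite{dhs}, which has Hausdorff dimension less than two~\cite{ahs}. Moving one singularity against the other adds a third parameter, and minimality is lost as soon as this parameter is non-zero, see~\cite[Example~4]{ds} and also~\cite{hw}. Similarly, all minimal foliations in Novikov's problem lie in a subset of codimension one~\cite{d93}.
\end{exam}

The extra relation in this example is the vanishing of the \emph{excess} of an associated system of partial isometries. Conjecture~4 of~\cite{ds} asserts that this is a general law: the foliation associated with a system of non-zero asymptotic excess is never minimal. The minimal members of all these families would then lie in countably many hyperplanes. The following family behaves differently.

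\begin{exam}\label{circles}
Take $g\geqslant3$ circles $C_0,\ldots,C_{g-1}$ of equal length and numbers $\theta_0,\ldots,\theta_{g-1}$ with zero sum. Choose $g-1$ disjoint arcs in $C_0$, and swap the $i$th of them with an arc of the same length in $C_i$. Then rotate each $C_i$ by $\theta_i$. The restrictions here are rich. We will see that the parameters for which this map is minimal form a set of Hausdorff codimension at most $1/2$.
\end{exam}

We prove the same bound for every rational isotropic subspace of dimension at least three in the first cohomology of a surface, when the saddles are simple and their positions are unrestricted. In particular, such a family contains many minimal transformations that satisfy no further restriction. We then realize Example~\ref{circles} by systems of $g$ partial isometries with rationally independent parameters and positive excess. This disproves Conjecture~4 of~\cite{ds} for every $g\geqslant3$. Conjectures~2 and~3 are not settled here, since the Cantor sets we construct have measure zero.

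The general plan, which is to glue tori along slits and to replace the slits infinitely many times, comes from the constructions of non-ergodic foliations by W.\,Veech~\cite{v69}, H.\,Masur and J.\,Smillie~\cite{ms}, and Y.\,Cheung~\cite{ch}. The exponent $1/2$ is familiar from~\cite{ch} and from the work of J.\,Athreya and J.\,Chaika~\cite{ac} and of J.\,Chaika and H.\,Masur~\cite{cm}. Those results vary either all the lengths or the direction on a translation surface, and neither variation stays in a rich family. We use instead an explicit induction that can be continued indefinitely inside an isotropic subspace, at the cost of one linear inequality on the periods per step, whatever the genus.

The paper is organized as follows. Section~\ref{prelim} introduces the transformations and the induction. Section~\ref{main} contains the dimension estimate. In Section~\ref{spi} we apply it to systems of partial isometries. Section~\ref{measure} comments on the measure zero conjecture.

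\section{Preliminaries}\label{prelim}

\subsection{First return maps}
All our maps preserve orientation and are continuous from the right. The circle $\mathbb R/\ell\mathbb Z$ is identified with $[0,\ell)$, and $R_\theta$ denotes the rotation by $\theta$. We write $\{x\}$ for the fractional part of $x$ and $\dz x$ for its distance to the nearest integer.

We use two standard facts about interval exchange transformations, see~\cite[Section~14.5]{kh}. First, the domain splits into finitely many invariant sets, each a finite union of half-open intervals, on each of which the map is periodic or minimal. Second, if a finite union of half-open intervals meets every orbit, then the first return map to it is minimal if and only if the original map is.

\begin{lemm}\label{criterion}
Let $F$ be an interval exchange transformation of $[0,\ell)$. If every orbit meets $[0,\eps)$ for every $\eps>0$, then $F$ is minimal.
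\end{lemm}

\begin{proof}
The invariant set of the above splitting that contains $0$ contains some $[0,\eps)$, so it is the whole interval. If $F$ were periodic, every orbit would be finite and hence would contain $0$, which is impossible.
\end{proof}

\subsection{Rotations with slits}\label{slits}
For $0<s<\ell$, let $G_{\ell,\theta,s}$ be the first return map of the rotation $R_\theta$ of $\mathbb R/\ell\mathbb Z$ to $[0,s)$. Given an arc $[p,p+s)$ in any circle, let $G^p_{\ell,\theta,s}$ be the map of that circle equal to $y\mapsto p+G_{\ell,\theta,s}(y-p)$ on the arc and to the identity elsewhere. Clearly,
\begin{equation}\label{commute}
G^p_{\ell,\theta,s}\circ R_t=R_t\circ G^{p-t}_{\ell,\theta,s}.
\end{equation}

Throughout the paper $h=g-1$.

\begin{defi}
A pair of vectors $\ba=(\ell_0,\theta_0,\ldots,\ell_h,\theta_h)\in\mathbb R^{2g}$ and $\bb=(p_1,s_1,\ldots,p_h,s_h)\in\mathbb R^{2h}$ is \emph{admissible} if $0<s_i<\ell_i$ for $i=1,\ldots,h$ and
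$$0<p_1<p_1+s_1<p_2<\ldots<p_h+s_h<\ell_0.$$
For such a pair we define a transformation of $[0,\ell_0)$ by
$$F_{\ba,\bb}=R_{\theta_0}\circ G^{p_h}_{\ell_h,\theta_h,s_h}\circ\ldots\circ G^{p_1}_{\ell_1,\theta_1,s_1}.$$
The arcs $[p_i,p_i+s_i)$ are its \emph{slits}, and the ratios $\alpha_i=\theta_i/\ell_i$, $i\geqslant1$, are its \emph{slopes}.
\end{defi}

This is the first return map to $C_0$ of the map in Example~\ref{circles}, except that the circles may now have different lengths $\ell_i$. Its suspension consists of $g$ tori glued along $h$ slits, so it has genus $g$ and $2g-2$ simple saddles. The vector $\ba$ lists the periods of the foliation over a symplectic basis, and $\bb$ gives the positions of the saddles relative to the marked point $0$. Away from countably many hyperplanes, the permutation of $F_{\ba,\bb}$ is locally constant and its lengths are integral linear functions of $(\ba,\bb)$.

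A subspace $\U\subset\mathbb R^{2g}$ is \emph{isotropic} if the form $\sum_{i=0}^h\ell_i\wedge\theta_i$ vanishes on it. This is the intersection form. Hence, if $\U$ is rational and isotropic, the condition $\ba\in\U$ is a rich system of restrictions.

\subsection{Induction}
Suppose that $\theta_0=\eps$ is small and positive. An orbit then creeps along $[0,\ell_0)$ and crosses the slits one after another. We show that, for suitable $s$, crossing a slit has the same effect modulo $\eps$ as a rotation and a slit shorter than $\eps$.

\begin{lemm}\label{passage}
Let $\eps,\ell'>0$, $\theta'\in\mathbb R$, $\alpha'=\theta'/\ell'$, and $n\in\mathbb N$. Let $0<s'<\eps$, and suppose that $s'<\ell'\dz{j\alpha'}$ for $j=1,\ldots,n$. Put
\begin{equation}\label{blowup}
\begin{gathered}
m=\lfloor n\alpha'\rfloor,\qquad x=n\theta'-m\ell',\qquad
\kappa=\#\bigl\{1\leqslant j\leqslant n\;;\;\{j\alpha'\}\leqslant\{n\alpha'\}\bigr\},\\
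\ell=\ell'+n\eps,\qquad\theta=\theta'+m\eps,\qquad s=s'+x+\kappa\eps,
\end{gathered}
\end{equation}
and define $D:[0,s)\to\mathbb R$ by $D(y)=G_{\ell,\theta,s}(y)+\eps$. Then:
\begin{enumerate}
\item the $D$-orbit of any $y\in[0,\eps)$ leaves $[0,s)$ at a point congruent to $x+G^0_{\ell',\theta',s'}(y)$ modulo $\eps$;
\item for $y\in[s',\eps)$, the rotation $R_\theta$ is applied exactly $n$ times in the course of this passage;
\item if $\alpha'$ is irrational, every $D$-orbit leaves $[0,s)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Adding $\ell'$ to $\theta'$ adds $\ell$ to $\theta$, so we may assume $0<\theta'<\ell'$. The points $z_j=\ell'\{j\alpha'\}$, $0\leqslant j\leqslant n$, of the circle $[0,\ell')$ are distinct, and $z_n=x$. We blow them up in two ways, inserting an interval $B_j$ of length $\eps$ immediately to the left of $z_j$. Doing so for $0\leqslant j<n$ gives a circle $C^-$, with origin at the left end of $B_0$. Doing so for $1\leqslant j\leqslant n$ gives a circle $C^+$, with origin at $z_0$. Both circles have length $\ell$. Points that do not lie in any $B_j$ will be called old.

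The rotation by $\theta'$ extends to an isometry $C^-\to C^+$ taking $B_j$ to $B_{j+1}$. It takes the origin to the left end of $B_1$. For $1\leqslant j\leqslant n$, we have $z_j<z_1$ exactly when $\lfloor j\alpha'\rfloor>\lfloor(j-1)\alpha'\rfloor$, and this happens $m$ times. So the left end of $B_1$ has coordinate $\theta'+m\eps$, and the isometry is $R_\theta$.

By hypothesis the arc $J=[z_n,z_n+s')$ contains no other $z_j$. It has coordinates $[s-s',s)$ in both circles, and $B_n=[s-s'-\eps,s-s')$ in $C^+$. Define $E:C^+\setminus[s-\eps,s)\to C^-$ by $E(y)=y+\eps$ for $y<s-\eps$ and $E(y)=y$ for $y\geqslant s$. A comparison of the two coordinates shows that $E$ is the natural identification on $B_1,\ldots,B_{n-1}$ and on the old points outside $J$. It takes the initial segment of length $s'$ of $B_n$ onto $J$.

To follow a $D$-orbit is to iterate $E\circ R_\theta$ until $R_\theta$ lands in $[s-\eps,s)$, and then to add $\eps$. A point $y\in B_0$ passes through $B_1,\ldots,B_{n-1}$, and the $n$th rotation takes it to $s-s'-\eps+y\in B_n$. If $y\geqslant s'$, it exits at $s-s'+y=x+\kappa\eps+y$. If $y<s'$, it is moved to the point $z_n+y$ of $J$. It then follows the rotation by $\theta'$ through old points until it returns to $J$, and exits at $x+(\kappa+1)\eps+G_{\ell',\theta',s'}(y)$. This proves (1) and~(2). If $\alpha'$ is irrational, every old point eventually reaches $J$, which gives~(3).
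\end{proof}

\begin{prop}\label{induction}
Let $(\ba,\bb)$ and $(\ba',\bb')$ be admissible, with $\theta_0=\ell_0'=\eps$. Suppose that the slits of $F_{\ba,\bb}$ are at distance at least $\eps$ from each other and from the ends of $[0,\ell_0)$. Suppose that, for each $i\geqslant1$, the triple $(\ell_i,\theta_i,s_i)$ is obtained from $(\ell_i',\theta_i',s_i')$ as in Lemma~\ref{passage}, with $x=x_i$ and with irrational $\alpha_i'$. Suppose finally that
$$\theta_0'\equiv-\ell_0+\sum_{i=1}^hx_i,\qquad p_i'\equiv p_i-\sum_{j<i}x_j\pmod\eps.$$
Then every orbit of $F_{\ba,\bb}$ meets $[0,\eps)$, and the first return map to this interval is $F_{\ba',\bb'}$.
\end{prop}

\begin{proof}
Outside the slits $F_{\ba,\bb}$ is the shift by $\eps$, and every orbit leaves every slit by Lemma~\ref{passage}(3). So every orbit reaches $[0,\eps)$. An orbit starting there enters the slits in turn, the $i$th one at a point of $[p_i,p_i+\eps)$. By Lemma~\ref{passage}(1), crossing this slit acts on residues modulo $\eps$ as $R_{x_i}\circ G^{p_i}_{\ell_i',\theta_i',s_i'}$. Passing the point $\ell_0$ acts as $R_{-\ell_0}$. Compose these maps and use~\eqref{commute} to move all rotations to the left.
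\end{proof}

\section{Dimension of the set of minimal transformations with rich restrictions}\label{main}

\begin{theo}\label{dimension}
Let $\U\subset\mathbb R^{2g}$ be an isotropic subspace such that, for each $i=1,\ldots,h$, the functions $\theta_0,\ell_i,\theta_i$ are linearly independent on $\U$. Suppose that $\U$ contains a point $\ba_0$ at which $\theta_0=0$, $\ell_0=1$, and all $\ell_i$ are positive. Then the admissible pairs $(\ba,\bb)\in\U\times\mathbb R^{2h}$ for which $F_{\ba,\bb}$ is minimal form a set of Hausdorff codimension at most $1/2$.

Moreover, there are arbitrarily small $\lambda>0$ for which this remains true inside the region
\begin{equation}\label{region}
|\ba-\ba_0|\leqslant2\lambda^2,\qquad10i\lambda\leqslant p_i\leqslant(10i+1)\lambda,\qquad2\lambda\leqslant s_i\leqslant3\lambda.
\end{equation}
\end{theo}

Deleting countably many affine hyperplanes does not affect this bound. So, for rational $\U$, we may also require that $(\ba,\bb)$ satisfy no restriction that does not follow from $\ba\in\U$.

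\begin{proof}
We construct a nested family of compact sets, called cells, such that Proposition~\ref{induction} applies on passing from one level to the next. Let $d=\dim\U$. We give $\U$ the Euclidean norm induced from $\mathbb R^{2g}$, and $\|\cdot\|$ is the dual norm.

By a \emph{frame} we mean a collection of linear functions $\ell_i,\theta_i$ $(0\leqslant i\leqslant h)$ and $u_i,v_i$ $(1\leqslant i\leqslant h)$ on $\U$ with $\sum_{i=0}^h\ell_i\wedge\theta_i=0$. To a point $(\ba,\bb)\in\U\times\mathbb R^{2h}$, where now $\bb=(P_1,S_1,\ldots,P_h,S_h)$, a frame assigns the parameters
$$\ell_i(\ba),\qquad\theta_i(\ba),\qquad p_i=P_i+u_i(\ba),\qquad s_i=S_i+v_i(\ba).$$
The \emph{initial frame} consists of the coordinate functions, with $u_i=v_i=0$. For any frame put
$$\Omega_i(\ba)=\ell_i(\ba)\,\theta_i-\theta_i(\ba)\,\ell_i\in\U^*.$$
This is the contraction of $\ell_i\wedge\theta_i$ with $\ba$. Therefore,
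\begin{equation}\label{omega}
\sum_{i=0}^h\Omega_i(\ba)=0,\qquad d\alpha_i|_{\ba}=\frac{\Omega_i(\ba)}{\ell_i(\ba)^2}.
\end{equation}
The identity $\ell_i(c)\,\ell_i\wedge\theta_i=\ell_i\wedge\Omega_i(c)$, valid for any $c\in\U$, gives
\begin{equation}\label{lipschitz}
\|\Omega_i(\ba)-\Omega_i(c)\|\leqslant\frac{2\,\|\ell_i\|\,\|\Omega_i(c)\|}{|\ell_i(c)|}\,|\ba-c|.
\end{equation}

Let $\ell_i^0$ and $\Omega_i^0$ be the values of $\ell_i$ and $\Omega_i$ at $\ba_0$ in the initial frame. Then $\Omega_0^0=\theta_0\ne0$, and by hypothesis no $\Omega_i^0$ with $i\geqslant1$ is a multiple of $\Omega_0^0$. Fix a unit vector $e_0\in\ker\Omega_0^0$ on which none of $\Omega_1^0,\ldots,\Omega_h^0$ vanishes.

Fix a large integer $k_0$. Put $\rho_{k_0}=1$ and, for $k\geqslant k_0$,
$$\begin{gathered}
\lambda_k=k^{-2},\qquad\rho_{k+1}=2^{-k}\rho_k,\qquad\eta_k=\sum_{j=k_0}^kj^{-3/2},\\
w_k=\lambda_k\rho_k,\qquad Q_k=\lambda_k^{-3}\rho_k^{-1},\qquad r_k=\lambda_k^9\rho_k^2.
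\end{gathered}$$
The constants implied by $O(\cdot)$, $\lesssim$, and $\asymp$ depend only on $\U$ and $\ba_0$. We use without comment that, for large $k_0$, all $\lambda_k$ and $\eta_k$ are small, and $2^{-k}$ is smaller than any fixed power of $\lambda_k$.

Call a number $\alpha$ \emph{$k$-regular} if there is a reduced fraction $f/q$ with
$$Q_k\leqslant q\leqslant Q_k/\lambda_k,\qquad|q\alpha-f|\leqslant\lambda_k/Q_k.$$

\begin{lemm}\label{farey}
Let $n_0\geqslant1$, and let $I$ be an interval of length at least $1/(n_0Q_k)$ such that $\dz{j\alpha}>\lambda_k/Q_k$ for all $\alpha\in I$ and $1\leqslant j<n_0$. Then the points of $I$ that are not $k$-regular have measure at most $6\lambda_k|I|$.
\end{lemm}

\begin{proof}
By Dirichlet's theorem, every $\alpha\in I$ satisfies $|q\alpha-f|\leqslant\lambda_k/Q_k$ for a reduced fraction with $q\leqslant Q_k/\lambda_k$. If $\alpha$ is not $k$-regular, then $n_0\leqslant q<Q_k$. The open intervals of radius $1/(2qQ_k)$ about such fractions are pairwise disjoint and have length at most $|I|$. So those meeting $I$ have total length at most $3|I|$. The points in question lie in the concentric intervals obtained by shrinking these by the factor $2\lambda_k$.
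\end{proof}

A \emph{cell of level $k$} is a frame together with a point $c\in\U$ such that, for $i=1,\ldots,h$:
\begin{enumerate}
\item[(C1)] $\theta_0(c)=0$ and $\rho_k/2\leqslant\ell_0(c)\leqslant3\rho_k$;
\item[(C2)] $|\ell_i(c)-\ell_i^0|\leqslant\eta_k$ and $\|\Omega_i(c)-\Omega_i^0\|\leqslant\eta_k$;
\item[(C3)] $\|\ell_i\|\leqslant\rho_k^{-2}$ and $\|\ell_0\|,\|u_i\|,\|v_i\|\leqslant\rho_k^{-1}$;
\item[(C4)] $\alpha_i(c)$ is $k$-regular.
\end{enumerate}
We also use the word cell for the set $A\times B$, where $A\subset\U$ is the closed ball of radius $r_k$ about $c$, and $B$ is the cube of all $\bb$ for which, at $\ba=c$,
\begin{equation}\label{cube}
10iw_k\leqslant p_i\leqslant(10i+1)w_k,\qquad2w_k\leqslant s_i\leqslant3w_k.
\end{equation}
On $A$ the functions $\ell_0,u_i,v_i$ differ from their values at $c$ by at most $\lambda_k^8w_k$. Hence, at every point of a cell, the parameters given by its frame are admissible, and the slits are at distance more than $w_k$ from each other and from the ends of $[0,\ell_0)$.

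There is a cell of level $k_0$ with the initial frame. Indeed, let $\lambda=\lambda_{k_0}$, and consider the segment $\ba_0+\tau e_0$, $0\leqslant\tau\leqslant\lambda^2$. Conditions (C1)--(C3) hold on it. By~\eqref{omega}, each $\alpha_i$ has derivative of absolute value $\asymp1$ along it. By Lemma~\ref{farey} with $n_0=1$, condition (C4) fails only on a proportion $O(\lambda)$ of the segment. The resulting cell lies in the region~\eqref{region}.

Now fix a cell of level $k$. We drop the index $k$ from $\lambda,\rho,w,Q,r$ and mark the quantities of level $k+1$ by primes. Write $\eps$ for the linear function $\theta_0$, and put
$$N=\lambda^2/\rho'.$$
By (C2), (C3), \eqref{omega}, and~\eqref{lipschitz}, for $\ba\in A$ and $i\geqslant1$ we have
\begin{equation}\label{onA}
\ell_i(\ba)=\ell_i(c)+O(\lambda^9),\quad\Omega_i(\ba)=\Omega_i(c)+O(\lambda^9),\quad\alpha_i(\ba)=\alpha_i(c)+O(r).
\end{equation}
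By (C1), $\Omega_0(c)=\ell_0(c)\eps$, and by~\eqref{omega} and (C2) this covector is close to $\Omega_0^0$. Thus $\|\eps\|\asymp1/\rho$. The slab
$$\{\ba\in\U\;;\;|\ba-c|\leqslant r/2,\ \rho'\leqslant\eps(\ba)\leqslant2\rho'\}$$
therefore has volume $\asymp r^{d-1}\rho\rho'\geqslant2^{-k}r^d$. Let $Z$ be a maximal $\rho'^2$-separated subset of the slab. Then
\begin{equation}\label{Z}
\#Z\gtrsim2^{-k}(r/\rho'^2)^d.
\end{equation}

Fix $z\in Z$. For $i\geqslant1$ and integers $n,m$, consider the linear functions
\begin{equation}\label{newforms}
\ell_i'=\ell_i-n\eps,\qquad\theta_i'=\theta_i-m\eps,\qquad x_i=n\theta_i-m\ell_i=n\theta_i'-m\ell_i',
\end{equation}
and put $\alpha_i'=\theta_i'/\ell_i'$. Call the pair $(n,m)$ \emph{good} for $i$ if
\begin{enumerate}
\item[(G1)] $N/2<n\leqslant N$ and $2.2w\leqslant x_i(z)\leqslant2.8w$;
\item[(G2)] $\dz{j\alpha_i'(z)}\geqslant\rho'/\lambda$ for $1\leqslant j\leqslant N$.
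\end{enumerate}

\begin{lemm}\label{good}
For each $i$, the number of good pairs is $\gtrsim Nw$.
\end{lemm}

\begin{proof}
We omit $i$ and evaluate all functions at $z$. By (C4) and~\eqref{onA}, there is a reduced fraction $f_0/q$ with $Q\leqslant q\leqslant Q/\lambda$ and $|q\alpha-f_0|\leqslant2\lambda/Q\leqslant2/q$. As $n$ runs over $q$ consecutive integers, the points $n\alpha$ modulo $1$ are thus within $2/q$ of $q$ equally spaced points. Since $qw\geqslant\lambda^{-2}$ and $N\geqslant4q$, the number of pairs satisfying (G1) is $\gtrsim Nw$. The same approximation gives
\begin{equation}\label{smallj}
\dz{j\alpha}\geqslant(1-2\lambda)/q\gtrsim\lambda^4\rho\qquad\text{for }1\leqslant j<Q.
\end{equation}

Suppose that $(n,m)$ satisfies (G1) but not (G2). We have $\ell'=\ell+O(\lambda^2)\asymp1$, and there are coprime $j,f$ with $1\leqslant j\leqslant N$ and $|j\theta'-f\ell'|\lesssim\rho'/\lambda$. For $\nu=jm-fn$ we have the identities
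\begin{equation}\label{nu}
j\theta'-f\ell'=j\theta-f\ell-\nu\eps,\qquad\nu\ell'=n(j\theta'-f\ell')-jx.
\end{equation}
The second gives $|\nu|\lesssim\lambda+jw$. The first then gives $|j\alpha-f|\lesssim\rho'(\lambda^{-1}+jw)$. For $j<Q$ this is $O(\rho'\lambda^{-2})$, which contradicts~\eqref{smallj}. Hence $j\geqslant Q$ and $|j\alpha-f|\lesssim\rho'wj$.

For $J\leqslant j<2J$, the vectors $(j,f)$ in question lie in a convex set of area $O(\rho'wJ^2)$ containing the origin. They are primitive, and two that are consecutive by slope span a triangle of area at least $1/2$. So their number is $O(1+\rho'wJ^2)$. For given $(j,f)$, the first identity in~\eqref{nu} leaves $O(1/\lambda)$ values of $\nu$. Each value of $\nu$ determines $n$ modulo $j$, so it leaves at most $2N/J$ pairs $(n,m)$. Summing over $J=Q,2Q,4Q,\ldots\leqslant N$, we find that the number of pairs satisfying (G1) but not (G2) is
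$$\lesssim\frac N{\lambda Q}+\frac{\rho'wN^2}\lambda=2\lambda Nw.$$
This is a small fraction of the pairs satisfying (G1).
\end{proof}

\begin{lemm}\label{children}
To every $z\in Z$ one can attach finitely many cells of level $k+1$, called children, so that:
\begin{enumerate}
\item each child is contained in $A\times B$, and its ball lies within distance $O(\rho'^2)$ of $z$;
\item the cubes of the children attached to $z$ are pairwise disjoint and have total volume $\gtrsim\lambda^{4h}|B|$;
\item at any point of a child where the slopes of its frame are irrational, Proposition~\ref{induction} applies to the parameters given by the frames of the parent and of the child.
\end{enumerate}
\end{lemm}

\begin{proof}
\emph{Step 1: the periods.} Choose a good pair $(n_i,m_i)$ for each $i\geqslant1$, and define $\ell_i',\theta_i',x_i$ by~\eqref{newforms}. Put
$$\ell_0'=\eps,\qquad\theta_0'=-\ell_0+\sum_{i=1}^hx_i+t_0\eps,$$
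where $t_0$ is an integer such that $|\theta_0'(z)|\leqslant\eps(z)$. We have
$$\ell_i'\wedge\theta_i'=\ell_i\wedge\theta_i-\eps\wedge x_i,\qquad\ell_0'\wedge\theta_0'=\ell_0\wedge\theta_0+\sum_{i=1}^h\eps\wedge x_i,$$
so $\sum_{i=0}^h\ell_i'\wedge\theta_i'=0$.

Let $i\geqslant1$. From $\ell_i(z)x_i-x_i(z)\ell_i=n_i\Omega_i(z)$ we get $\|x_i\|\lesssim N+w\rho^{-2}\lesssim N$. Therefore,
$$\Omega_i'(z)-\Omega_i(z)=x_i(z)\eps-\eps(z)x_i=O(w/\rho+\rho'N)=O(\lambda).$$
Also $\ell_i'(z)=\ell_i(z)+O(\lambda^2)$ and $\|\ell_i'\|\lesssim\rho^{-2}+N/\rho\lesssim2^{-k}\rho'^{-2}$. Together with \eqref{omega}, \eqref{lipschitz}, and~\eqref{onA}, this gives the following estimates on any ball $V$ of radius $O(\rho'^2)$ about $z$:
\begin{equation}\label{onV}
\begin{gathered}
\ell_i'=\ell_i(c)+O(\lambda^2),\qquad\Omega_i'=\Omega_i(c)+O(\lambda),\qquad\alpha_i'=\alpha_i'(z)+O(\rho'^2),\\
\eps=\eps(z)+O(2^{-k}\rho'),\qquad x_i=x_i(z)+O(\lambda^2\rho').
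\end{gathered}
\end{equation}
Since $N\rho'^2=\lambda^2\rho'$, it follows from (G2) that, on $V$,
\begin{equation}\label{gaps}
\dz{j\alpha_i'}\geqslant\rho'/(2\lambda)\qquad\text{for }1\leqslant j\leqslant N.
\end{equation}
On $V$ we also have $0<x_i<\ell_i'$, that is, $m_i=\lfloor n_i\alpha_i'\rfloor$. By~\eqref{gaps}, the points $\{j\alpha_i'\}$, $0\leqslant j\leqslant n_i$, stay $\rho'/(2\lambda)$ apart on the circle. So the integer $\kappa_i$ defined as in~\eqref{blowup} is constant on $V$. Since $\{n_i\alpha_i'\}=x_i/\ell_i'\lesssim w$, we have $\kappa_i\lesssim\lambda w/\rho'$.

\emph{Step 2: the center.} We have
$$\eps(z)\,\theta_0'=\Omega_0'(z)+\theta_0'(z)\,\eps=-\sum_{i\geqslant1}\Omega_i'(z)+O(2^{-k}),$$
and this covector is close to $\Omega_0^0$. Hence the hyperplane $\ker\theta_0'$ contains a point $z'$ with $|z'-z|\lesssim\rho'^2$, and a unit vector $e$ close to $e_0$. Consider the segment $z'+\tau e$, $0\leqslant\tau\leqslant\rho'^2$. From now on $V$ is chosen to contain its $r'$-neighborhood.

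By~\eqref{omega} and~\eqref{onV}, each $\alpha_i'$ has derivative of absolute value $\asymp1$ along the segment. So it sweeps out an interval of length $\asymp\rho'^2$, which exceeds $1/(NQ')\asymp\lambda\rho'^2$. By~\eqref{gaps}, Lemma~\ref{farey} applies at level $k+1$ with $n_0=N$. Thus there is a point $c'$ of the segment at which all $\alpha_i'$ are $(k+1)$-regular. We fix one such point for each choice of good pairs.

Conditions (C1) and (C2) at level $k+1$ follow from~\eqref{onV}, because $\eta_{k+1}-\eta_k=(k+1)^{-3/2}$ is much larger than $\lambda$.

\emph{Step 3: the slits.} Choose integers $t_1,\ldots,t_h$ so that
$$(10i+0.2)w\leqslant\sum_{j<i}x_j(c')+t_i\eps(c')\leqslant(10i+0.8)w.$$
There are $\asymp w/\rho'$ choices for each $t_i$, and $|t_i|\lesssim w/\rho'$. Complete the frame by
$$u_i'=u_i-\sum_{j<i}x_j-t_i\eps,\qquad v_i'=v_i-x_i-\kappa_i\eps.$$
Then
\begin{equation}\label{uv}
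\|u_i'\|,\ \|v_i'\|\lesssim\frac1\rho+N+\frac w{\rho\rho'}\lesssim\frac\lambda{\rho'}.
\end{equation}
With the bounds on $\|\ell_i'\|$ and $\|\eps\|$ above, this gives (C3). We have obtained a cell of level $k+1$. The children attached to $z$ are all cells obtained in this way.

\emph{Step 4: the three assertions.} The two frames are related by
\begin{equation}\label{ps}
p_i=p_i'+\sum_{j<i}x_j+t_i\eps,\qquad s_i=s_i'+x_i+\kappa_i\eps.
\end{equation}
Let $\bb$ belong to the cube of a child. At $\ba=c'$ we have $p_i',s_i'=O(w')$ and $\kappa_i\eps=O(\lambda w)$. So $p_i$ and $s_i$ satisfy~\eqref{cube} with a margin of $0.1w$. Passing from $c'$ to $c$ changes them by at most $\lambda^8w$, so $\bb\in B$. The ball of the child lies in $V\subset A$. This proves~(1).

At every point of the child we have $0<s_i'<4w'$, which is less than $\eps$ and, by~\eqref{gaps}, less than $\ell_i'\dz{j\alpha_i'}$ for $j\leqslant n_i$. The slits of the parent are separated by more than $w>\eps$. Now \eqref{newforms}, \eqref{ps}, and the definition of $\theta_0'$ give~(3).

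Suppose that $\bb$ lies in the cubes of two children attached to $z$. By~\eqref{uv}, for both of them $s_i'=O(\lambda\rho')$ at the point $(z,\bb)$. By~\eqref{ps}, the two values of $x_i(z)+\kappa_i\eps(z)$ then differ by less than $\eps(z)/4$. Choose a number $s$ that exceeds each of them by less than $\eps(z)/2$. Lemma~\ref{passage} applies to both good pairs, with the same $\ell_i(z)$, $\theta_i(z)$, $\eps(z)$, and $s$. Its assertion~(2) for $y=\eps(z)/2$ shows that the two values of $n_i$ coincide. By (G1), so do those of $m_i$. The two children therefore have the same center $c'$. They also have the same $t_i$, because changing $t_i$ shifts the cube by at least $\eps(c')>w'$. So the cubes of distinct children are disjoint.

By Lemma~\ref{good} there are $\gtrsim(Nw\cdot w/\rho')^h$ children attached to $z$. Each cube has volume $(\lambda'\rho')^{2h}$, so the total volume is $\gtrsim\lambda^{4h}w^{2h}$. This proves~(2).
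\end{proof}

We can now finish the proof of the theorem. Starting with the cell of level $k_0$, choose a random nested sequence of cells: at each step pick $z\in Z$ uniformly, and then pick uniformly a child attached to $z$. The cells shrink to a point, whose distribution we denote by $\mu$. Let $\mu_k$ be the average of the normalized Lebesgue measure of the cell of level $k$.

By Lemma~\ref{children} and~\eqref{Z}, there is a constant $C$ for which the following two bounds hold for every cell $A\times B$ of level $k$.
\begin{enumerate}
\item[(a)] The average of the normalized measures of the cubes of its children has density at most $\lambda_k^{-C}$ with respect to the normalized measure of $B$.
\item[(b)] The average of the normalized measures of its children has density at most $2^k\lambda_k^{-C}$ with respect to the normalized measure of $A\times B$.
\end{enumerate}
For (b) we use that the balls of the children have radius $\asymp\lambda^9\rho'^2$, and that any point is within distance $O(\rho'^2)$ of only $O(1)$ points of $Z$.

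Put $\Lambda_k=\prod_{k_0\leqslant j<k}\lambda_j^{-C}$. By (b), the density of $\mu_k$ with respect to Lebesgue measure is at most $C'\Lambda_k/\rho_k$, where $C'$ does not depend on $k$.

Let $k$ be large, let $A^*\subset\U$ be a ball of radius $r_k$, and let $B^*\subset\mathbb R^{2h}$ be a cube of side $r_k$. Suppose that the limit point lies in $A^*\times B^*$. Then the ball of the chosen cell of level $k$ lies in the tripled ball $3A^*$. Since $w_{2k}\leqslant r_k$, the cube of the chosen cell of level $2k$ lies in $3B^*$. Condition on the cell $A\times B$ of level $k$ and iterate~(a). The latter event then has probability at most $\Lambda_{2k}|3B^*\cap B|/|B|$. Summing over the cells of level $k$, we obtain
$$\mu(A^*\times B^*)\leqslant\Lambda_{2k}\,\mu_k(3A^*\times3B^*)\lesssim C'\Lambda_{2k}\Lambda_k\,\rho_k^{-1}\,r_k^{d+2h}.$$
Here $\rho_k^{-1}\leqslant r_k^{-1/2}$. Moreover, $\log(1/r_k)\sim k^2\log2$, whereas $\log\Lambda_{2k}=O(k\log k)$. Since also $r_{k+1}=r_k^{1+o(1)}$, every ball of small radius $r$ has measure at most $r^{d+2h-1/2-o(1)}$. By the mass distribution principle, every set of positive $\mu$-measure has Hausdorff dimension at least $d+2h-1/2$. In particular, $\mu$ vanishes on hyperplanes.

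There are countably many cells. In each of them $\Omega_i(c)\ne0$, so $\ell_i$ and $\theta_i$ are linearly independent. Hence, at $\mu$-almost every point $(\ba,\bb)$, all slopes of all frames are irrational. For such a point, Lemma~\ref{children}(3) and Proposition~\ref{induction} apply at every level. They show that every orbit of $F_{\ba,\bb}$ meets $[0,4\rho_k)$ for every $k$. By Lemma~\ref{criterion}, $F_{\ba,\bb}$ is minimal.
\end{proof}

\begin{exam}\label{standard}
Let $3\leqslant d\leqslant g$. Choose a $(d-1)$-dimensional rational subspace of $\{(\theta_0,\ldots,\theta_h)\;;\;\sum\theta_i=0\}$ on which $\theta_0$ and $\theta_i$ are linearly independent for each $i\geqslant1$. A generic subspace has this property. Let $\U_d$ consist of all $\ba$ with $\ell_0=\ldots=\ell_h$ and with $(\theta_i)$ in the chosen subspace. It is rational and isotropic of dimension $d$. It satisfies the hypotheses of Theorem~\ref{dimension} with $\ba_0=(1,0,\ldots,1,0)$. The case $d=g$ is Example~\ref{circles}.
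\end{exam}

\begin{coro}
Let $\Sigma$ be a closed oriented surface, and let $\U\subset H^1(\Sigma;\mathbb R)$ be a rational isotropic subspace of dimension at least three. Consider the foliations defined by closed $1$-forms that have only simple saddles and whose cohomology class lies in $\U$. In period coordinates, the minimal ones form a subset of Hausdorff codimension at most $1/2$.
\end{coro}

\begin{proof}
The group $\mathrm{Sp}(2g,\mathbb Z)$ acts transitively on rational isotropic subspaces of a given dimension, and its elements are induced by diffeomorphisms of $\Sigma$. So we may assume $\U=\U_d$ and apply Theorem~\ref{dimension}. Forgetting the marked point amounts to factoring out a common shift of all the $p_i$. Such a shift conjugates $F_{\ba,\bb}$ by a rotation, so it does not affect minimality.
\end{proof}

The bound three cannot be lowered. The argument of~\cite[Subsection~5.1]{ds}, which involves only the absolute periods, shows that there are no minimal foliations when $\dim\U\leqslant2$.

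\section{Systems of partial isometries with positive excess}\label{spi}
We recall the double suspension construction of~\cite[Subsection~5.6]{ds}. Let
$$\Psi=\{\psi_i:[a_i,b_i]\to[c_i,d_i]\;;\;i=1,\ldots,g\}$$
be a system of translations between subintervals of $[0,1]$, with $0$ and $1$ among the endpoints. Let $\mathbf y=(y_1,\ldots,y_{2g})$ be a tuple of distinct points of $(0,1)$. For each $i$, remove two thin rectangles from the annulus $[0,1]\times\mathbb R/\mathbb Z$, one over $[a_i,b_i]$ at height $y_i$ and one over $[c_i,d_i]$ at height $y_{g+i}$. Glue the lower side of each rectangle to the upper side of its partner by $\psi_i^{\pm1}$, and collapse the vertical parts of the boundary.

The result is a closed surface foliated by vertical lines. The first return map to height zero is denoted by $T_{\Psi,\mathbf y}$. It is said to \emph{fill} the surface if every leaf reaches height zero. If the shifts $c_i-a_i$ are rationally independent, the asymptotic excess of $\Psi$ equals
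$$\sum_{i=1}^g(b_i-a_i)-1,$$
see~\cite[Subsection~5.6]{ds}. Conjecture~4 of~\cite{ds} states that, if the asymptotic excess is not zero, then $T_{\Psi,\mathbf y}$ cannot be both minimal and filling, for any $\mathbf y$. It is known to hold for $g=3$ and $y_1<y_2<\ldots<y_6$, see~\cite{ds,d08}. We use a different order.

\begin{theo}\label{counterexample}
Let $g\geqslant3$ and $y_1<y_{g+1}<y_2<y_{g+2}<\ldots<y_g<y_{2g}$. In the $(3g-2)$-dimensional family of systems $\Psi$ with $a_g=0$ and $d_g=1$, there is a subset of Hausdorff dimension at least $3g-5/2$ on which:
\begin{enumerate}
\item the numbers $1$, $c_g$, and $a_i,b_i,c_i$ $(i<g)$ are rationally independent;
\item the asymptotic excess is positive;
\item $T_{\Psi,\mathbf y}$ is minimal and fills the double suspension surface.
\end{enumerate}
\end{theo}

\begin{proof}
Apply Theorem~\ref{dimension} to $\U_g$ in the region~\eqref{region} with small $\lambda$, and multiply all parameters by $2/3$. Write $\ell$ for the common value of the $\ell_i$, so $\ell$ is close to $2/3$. After deleting the rational affine hyperplanes we are left with a set of dimension at least $3g-5/2$, consisting of parameters $\ell,\theta_i,p_i,s_i$ $(1\leqslant i\leqslant h)$ for which $F_{\ba,\bb}$ is minimal.

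Put $\xi_i=p_i-\theta_1-\ldots-\theta_{i-1}$, and define
$$\begin{aligned}
\psi_i(x)&=x-\theta_i&&\text{on }[\xi_i+s_i,\ \xi_i+\ell],\quad i=1,\ldots,h,\\
\psi_g(x)&=x+\ell&&\text{on }[0,1-\ell].
\end{aligned}$$
We have $\theta_i=O(\lambda^2)$, while the $s_i$ and the gaps between the slits are of order $\lambda$. Hence all domains and ranges lie in $[0,1]$, and the arcs $[\xi_i,\xi_i+s_i)$ are disjoint and arranged in increasing order. The parameters of $\Psi$ are obtained from ours by an invertible integral linear substitution, which gives~(1). The asymptotic excess is $(g-2)\ell-\sum s_i>0$, which gives~(2).

Follow the leaves upwards. A leaf can stay between the heights $y_i$ and $y_{g+i}$ only as long as $\psi_i^{-1}$ can be applied to it. This is a finite number of times, since the shift of $\psi_i$ is not zero. So every leaf reaches height zero, and $T_{\Psi,\mathbf y}$ fills the surface.

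To prove minimality we compare the surface with a second one. It is built in the same way, and with the same heights, from the torus $\mathbb R/\ell\mathbb Z\times\mathbb R/\mathbb Z$ and the maps $\psi_1,\ldots,\psi_h$ taken modulo $\ell$. Let $H$ be the union of the lower sides of the rectangles of $\psi_1,\ldots,\psi_h$, which we regard as a transversal in both surfaces. Every point of $\mathbb R/\ell\mathbb Z$ lies in the domain of one of these maps, because $h\geqslant2$. It follows that $H$ meets every leaf in both surfaces.

We claim that the two first return maps to $H$ coincide. In both, a point of $H$ first jumps to the partner rectangle, over some point $x$, and then moves to the next point of $H$ over $x$ modulo $\ell$, in a certain cyclic order. In the second surface this is the order of heights. In the first it is the same, unless the residue has two representatives $x,x+\ell\in[0,1)$. In that case the rectangles of $\psi_g$ join the two vertical circles into one. The points over $x$ then come first, in the order of heights, followed by those over $x+\ell$, in the order of heights. Suppose that a rectangle of $\psi_i$ lies over $x$ and a rectangle of $\psi_j$ lies over $x+\ell$. Then
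$$\xi_i+s_i-|\theta_i|\leqslant x<\xi_j+|\theta_j|,$$
which forces $i<j$. So the cyclic order is again the order of heights, and the claim is proved.

It remains to compute the first return map to height zero in the second surface. Consider a leaf approaching the pair of rectangles of $\psi_i$ at a point $x$. If $x$ is in the domain of $\psi_i$, the leaf emerges above the pair at $x-\theta_i$. Otherwise $x\in[\xi_i,\xi_i+s_i)$. The leaf is then shifted by $\theta_i$ as long as the result lies in the domain of $\psi_i$, so it emerges one step before its first return to this arc. In both cases the pair acts as $R_{-\theta_i}\circ G^{\xi_i}_{\ell,\theta_i,s_i}$. By~\eqref{commute} and the equality $\theta_0=-\theta_1-\ldots-\theta_h$, the composition of these maps for $i=1,\ldots,h$ is $F_{\ba,\bb}$.

Thus $F_{\ba,\bb}$, the first return map to $H$, and $T_{\Psi,\mathbf y}$ are minimal simultaneously. This gives~(3).
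\end{proof}

\section{On the measure zero conjecture}\label{measure}
The construction of Section~\ref{main} cannot give positive measure, because at level $k$ it keeps only a slab of relative volume about $2^{-k}$. Up to level $k$ the total loss is about $\rho_k$, and it takes place at scales down to $\rho_k^2$. This is the origin of the exponent $1/2$. We do not know the exact dimension of the set of minimal transformations, and we make no claim about their unique ergodicity.

The following argument is only heuristic. A closed leaf persists in the family $\U$ only if all $d$ independent classes from $\U$ vanish on it. Let $1=\nu_1>\nu_2>\ldots>\nu_g$ be the exponents describing the deviation of leaves of a generic foliation~\cite{z97}. If they also governed a generic member of $\U$, a leaf of length $t$ would spread over about $t^{\nu_2+\ldots+\nu_d}$ possible values of these classes. The chance of closing up at a length between $t$ and $2t$ would be about $t^{1-\nu_2-\ldots-\nu_d}$. These chances are summable over dyadic $t$ when $\nu_2+\ldots+\nu_d>1$, which holds for $d=g$ in large genus by~\cite{ekz}. This suggests a test case for Conjecture~3 of~\cite{ds}.

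\begin{ques}
For large $g$, is the map of Example~\ref{circles} minimal for a set of parameters of positive measure?
\end{ques}

\end{document}
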